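\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Randomized signatures in bounded dimension]{Randomized Signatures: Recovering Every Level in Bounded Hidden Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uckstad, Mu\c{c}a Cirone and Teichmann asked how much of the signature of a bounded variation path can be recovered from a controlled differential equation with random vector fields. They recovered the first $N+1$ levels from two-layer fields of hidden dimension $N$.
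We show that the hidden dimension need not grow with the level.
Almost surely, one draw of an infinitely wide random network with \emph{two} hidden states determines the entire signature of every path, whatever the number of input channels.
For the classical one-layer randomized signature, $19$ hidden states suffice: one run almost surely separates any two given paths with different signatures, and a sequence of independent runs separates all such pairs at once.
Both results rest on a Cram\'er--Wold theorem for signatures and on a discretization that turns a planar path into a word in a free group.
The recovery is necessarily nonlinear. For the standard activations, we prove that the highest level available to a linear readout of a one-layer randomized signature has order exactly $N$.
\end{abstract}

\maketitle

\section{Introduction}
In the 1950s, Chen proposed to encode a path $X:[0,1]\to\RR^d$ by the list of its iterated integrals,
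\begin{equation}\label{eq:signature}
  S^w(X)=\int_{0<t_1<\dots<t_m<1}\dd X^{w_1}_{t_1}\cdots\dd X^{w_m}_{t_m},
  \qquad w\in\{1,\dots,d\}^m,\quad m\ge 0
\end{equation}
\citep{Chen1954,Chen1958}.
This list, now called the \emph{signature} $S(X)$, owes its usefulness to three properties:
\begin{enumerate}
  \item It converts concatenation of paths into multiplication of tensor series;
  \item It governs the response of differential equations driven by the path; and
  \item It forgets only the parametrization, the starting point, and excursions which retrace themselves.
\end{enumerate}
Chen proved the last property for piecewise regular paths. The extension to all paths of bounded variation came half a century later \citep{HamblyLyons2010}.

These properties have made the signature a standard feature map for sequential data. Its drawback is its size, since level $m$ has $d^m$ coordinates.
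Reservoir computing suggests a cheaper substitute. One draws vector fields $V_1,\dots,V_d$ on $\RR^N$ at random, solves
\begin{equation}\label{eq:cde}
  \dd Y_t=\lambda\sum_{i=1}^d V_i(Y_t)\dd X^i_t,\qquad Y_0=y,
\end{equation}
and records the terminal value $\Phi^V_X(y,\lambda)=Y_1$.
We call $N$ the \emph{hidden dimension} and $\lambda$ the \emph{gain}.
The classical \emph{randomized signature} \citep{Cuchiero2022} uses the one-layer fields
\begin{equation}\label{eq:onelayer}
  V_i(y)=\sigma(A_iy+b_i),\qquad A_i\in\RR^{N\times N},\quad b_i\in\RR^N,
\end{equation}
where the activation $\sigma$ acts coordinatewise.

Does the substitute retain the third property?
\citet{GMT2025} ask to what extent the signature of a bounded variation path can be reconstructed from the flow of~\eqref{eq:cde}.
For two-layer fields they recover level $m$ when $N\ge m-1$, and they explain why their argument does not apply to~\eqref{eq:onelayer}.
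Some growth of $N$ with $m$ appears unavoidable. Vector fields on $\RR^N$ satisfy polynomial identities \citep{Razmyslov1994}, and as a result most of the linear information at high levels is invisible to every equation of hidden dimension $N$.

Our main finding is that this appearance is misleading.
The levels of the signature of a bounded variation path constrain one another so strongly that the small visible part determines the rest.
Accordingly, the question has two answers. Linear readouts of~\eqref{eq:onelayer} reach a level of order $N$ and no further, while nonlinear reconstruction reaches every level in a hidden dimension that is an absolute constant.

\subsection{Our results and approach}
\subsubsection{Two hidden states}
Suppose first that the $V_i$ are sufficiently rich random fields, for instance the Gaussian limits of infinitely wide networks.
Theorem~\ref{thm:wide} shows that, already for $N=2$, almost every draw has the property that
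\[
  \Phi^V_X=\Phi^V_{X'}\quad\Longrightarrow\quad S(X)=S(X')
\]
for all paths $X,X'$ of bounded variation.
The number $d$ of channels is arbitrary, and we assume neither piecewise smoothness nor the presence of a monotone time channel.

\subsubsection{The classical randomized signature}
The model~\eqref{eq:onelayer} has finitely many parameters, so for fixed $N$ it cannot approximate arbitrary vector fields.
Theorem~\ref{thm:classical} shows that it separates paths nevertheless.
Let $N\ge19$, and let $\sigma$ be analytic, Lipschitz and not affine. Then two paths with different signatures almost surely have different terminal values, for any fixed initial value and unit gain.
A sequence of independent reservoirs of this size therefore determines every signature, and its polynomial readouts are universal (Corollary~\ref{cor:ensemble}).

\subsubsection{Linear readouts}
Theorem~\ref{thm:linear} treats the linear reconstruction problem of \citet{GMT2025} in the one-layer case.
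For every analytic activation that is not a polynomial, all levels $m\le N$ can be read off linearly from one draw.
For the hyperbolic tangent, the logistic function and the exponential, no level $m\ge12N$ can.

\subsubsection{From paths to words}
The first two results share a geometric argument.
We show that a path with nontrivial signature keeps this property under almost every linear projection to the plane.
We then lay a fine, randomly shifted grid over the projection. The successive crossings of the grid lines spell a nontrivial word in the free group on two letters.
This word may be very long, but a small system can detect it.
It gives a nontrivial deck transformation of a two-dimensional covering space, which leads to Theorem~\ref{thm:wide}.
It also gives a nontrivial matrix in $\mathrm{SL}_2(\ZZ)$, which six quadratic equations compute to arbitrary accuracy, and this leads to Theorem~\ref{thm:classical}.

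\subsection{Related work}
The closest earlier work is that of \citet{GMT2025}, described above.
The motivation given by \citet{Cuchiero2022} for randomized signatures is a Johnson--Lindenstrauss approximation, in which the hidden dimension grows with the required accuracy.
\citet{MucaCirone2023} study the limit $N\to\infty$, which produces signature kernels.
Our results concern exact identification at fixed $N$.

When the $V_i$ are linear, \eqref{eq:cde} is a development into a matrix group.
\citet{ChevyrevLyons2016} show that unitary developments separate signatures if all matrix sizes are allowed.
Developments of fixed size into hyperbolic space were used by \citet{HamblyLyons2010} and \citet{LyonsXu2017} to recover the length, or the path itself, under regularity assumptions such as piecewise linearity.
We make no such assumptions, and use nonlinear fields instead.
In gauge theory, \citet{Tlas2016} shows that the holonomies of all smooth connections with a semisimple structure group detect whether a continuously differentiable loop is tree-like.
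Proposition~\ref{prop:holonomy} is a relative of that result for bounded variation paths, in which a family of connections with finitely many parameters suffices.

Several of our tools are classical.
Proposition~\ref{prop:projection} is modelled on the theorem of \citet{CramerWold1936} for measures.
Pushing a curve onto a random grid is the deformation method of \citet{FedererFleming1960}, and the sequence of grid cells visited by a path was brought into the signature problem by \citet{LeJanQian2013}.
The emulation of polynomials by differences of neurons goes back to \citet{Leshno1993}.
The chain in the proof of Theorem~\ref{thm:linear} is a nonlinear form of the staircase argument for matrix identities \citep{AmitsurLevitzki1950}.

\section{Detecting paths with small systems}\label{sec:detect}
This section contains the deterministic part of the argument. Proofs are given in Appendix~\ref{app:detect}.

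\subsection{Paths and signatures}
Throughout, a \emph{path} is a continuous map $X:[0,1]\to\RR^d$ of bounded variation.
Neither~\eqref{eq:signature} nor the terminal value of~\eqref{eq:cde} depends on the parametrization, so we may take $X$ to be Lipschitz whenever convenient.
We regard $S(X)$ as a tensor series, write $S_m(X)\in(\RR^d)^{\otimes m}$ for its level $m$, and write $\one$ for the signature of a constant path.

Given paths $X$ and $X'$, let $X\ominus X'$ be $X$ followed by the time reversal of $X'$, translated so that the two pieces join.
Chen's identity gives $S(X\ominus X')=S(X)\otimes S(X')^{-1}$, and reversing a path inverts the flow of~\eqref{eq:cde}.
For globally Lipschitz fields, we therefore have
\begin{equation}\label{eq:difference}
\begin{aligned}
  S(X)=S(X')&\iff S(X\ominus X')=\one,\\
  \Phi^V_X(y,1)=\Phi^V_{X'}(y,1)&\iff\Phi^V_{X\ominus X'}(y,1)=y.
\end{aligned}
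\end{equation}

Call $X$ \emph{tree-like} if $X=\psi\circ\phi$, where $\phi$ is a continuous map from $[0,1]$ onto an $\RR$-tree, $\phi(0)=\phi(1)$, and $\psi$ is any map from the tree to $\RR^d$.
Such a $\psi$ is automatically continuous, because $\phi$ is a quotient map.
We use the following uniqueness theorem.

\begin{theorem}[\citealp{HamblyLyons2010}; in this form, \citealp{BGLY2016}]\label{thm:HL}
A path $X$ satisfies $S(X)=\one$ if and only if it is tree-like.
\end{theorem}

\subsection{Planar projections}
The first step removes all dependence on the number of channels.

\begin{proposition}\label{prop:projection}
If $S(X)\ne\one$, then $S(PX)\ne\one$ for Lebesgue-almost every $P\in\RR^{2\times d}$.
\end{proposition}

The corresponding statement for tensors is false, since an alternating tensor of order three is annihilated by every map to the plane.
The proof must therefore use the path itself.

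\subsection{Holonomy}
Set
\[
  E_1=\begin{pmatrix}0&2\\0&0\end{pmatrix},\qquad
  E_2=\begin{pmatrix}0&0\\2&0\end{pmatrix}.
\]
By a theorem of \citet{Sanov1947}, the matrices $\exp(E_1)$ and $\exp(E_2)$ freely generate a free subgroup of $\mathrm{SL}_2(\ZZ)$.
For a planar path $\eta$ and a continuous $1$-periodic function $\varphi$, let $Z^\varphi(\eta)$ be the terminal value of
\begin{equation}\label{eq:holonomy}
  \dd Z_t=\bigl(E_1\varphi(\eta^1_t)\dd\eta^1_t+E_2\varphi(\eta^2_t)\dd\eta^2_t\bigr)Z_t,\qquad Z_0=I.
\end{equation}
We say that a sequence $(\varphi_k)$ of such functions \emph{concentrates on $\ZZ$} if $\varphi_k\ge0$, $\int_0^1\varphi_k=1$, and $\varphi_k\to0$ uniformly on compact subsets of $\RR\setminus\ZZ$.

\begin{proposition}\label{prop:holonomy}
Let $\gamma$ be a planar path with $S(\gamma)\ne\one$.
There exist $\lambda>0$, $\xi\in\RR^2$ and a matrix $H\ne I$ such that $\eta=\lambda\gamma+\xi$ avoids $\ZZ^2$, and $Z^{\varphi_k}(\eta)\to H$ for every sequence $(\varphi_k)$ that concentrates on $\ZZ$.
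\end{proposition}

\subsection{Two detecting systems}
We apply Proposition~\ref{prop:holonomy} twice.
Functions $\varphi_k$ supported near $\ZZ$ give a system with only two states.

\begin{proposition}\label{prop:planar}
If $S(X)\ne\one$, then there are real-analytic, globally Lipschitz vector fields $U_1,\dots,U_d$ on $\RR^2$ and a point $z$ such that $\Phi^U_X(z,1)\ne z$.
\end{proposition}

The complexity of these fields depends on $X$.
Poisson kernels give a system with a few more states but of bounded complexity.

\begin{proposition}\label{prop:quadratic}
If $S(X)\ne\one$, then there are vector fields $U_1,\dots,U_d$ on $\RR^6$ and a point $z$ with the following properties:
\begin{enumerate}
  \item Every coordinate of every $U_i$ has the form $\ell\ell'+h$, where $\ell,\ell',h$ are affine functions on $\RR^6$;
  \item The solution of~\eqref{eq:cde} with these fields, initial value $z$ and $\lambda=1$ exists on $[0,1]$, and $\Phi^U_X(z,1)\ne z$.
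\end{enumerate}
\end{proposition}

\section{Reconstruction from random vector fields}\label{sec:random}
The systems of Section~\ref{sec:detect} are tailored to the path. We now replace them by random systems, drawn without reference to it.
Proofs for this section and the next are in Appendices~\ref{app:random} and~\ref{app:linear}.

\subsection{Wide networks}
Let the fields act on functions by $V_if=Df\cdot V_i$, and for a word $w$ of length $m$ set $V_w=V_{w_1}\cdots V_{w_m}\mathrm{id}$, a map from $\RR^N$ to $\RR^N$.
For smooth fields, the solution of~\eqref{eq:cde} exists when $|\lambda|$ is small. Iterating the chain rule gives, for every $M$, the Chen--Fliess expansion \citep{Fliess1981}
\begin{equation}\label{eq:expansion}
  \Phi^V_X(y,\lambda)=y+\sum_{m=1}^M\lambda^m\sum_{|w|=m}S^w(X)\,V_w(y)+O(|\lambda|^{M+1}).
\end{equation}

\begin{assume}\label{assume:wide}
The random fields $V_1,\dots,V_d$ are almost surely smooth. For every $k$ and every finite set of points, their Taylor coefficients of order at most $k$ at these points have a joint Lebesgue density.
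\end{assume}

For example, the coordinates of the $V_i$ may be independent centered Gaussian fields with covariance $\exp(-|y-y'|^2/2)$. These are the infinite-width limits of networks of random Fourier features \citep{RahimiRecht2007}.
A nontrivial linear combination of their Taylor coefficients has positive variance, because a nonzero exponential polynomial has positive norm in $L^2$ of the Gaussian spectral measure. Hence Assumption~\ref{assume:wide} holds.

\begin{theorem}\label{thm:wide}
Let $N\ge2$ and $d\ge1$, adopt Assumption~\ref{assume:wide}, and fix distinct points $y_1,y_2,\dots$ in $\RR^N$.
Almost surely, the following holds for all paths $X,X'$ simultaneously.
If, for each $j$, the functions $\Phi^V_X(y_j,\cdot)$ and $\Phi^V_{X'}(y_j,\cdot)$ agree near $\lambda=0$, then $S(X)=S(X')$.
\end{theorem}

\begin{remark}[Most linear information is lost]
Give the variable $\partial^\alpha V_i^j$ the weight $1+|\alpha|$.
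For $|w|=m$, the coordinates of $V_w$ are polynomials of weight $2m-1$ in these variables.
There are polynomially many variables of each weight, and hence $e^{o(m)}$ such monomials.
Thus~\eqref{eq:expansion} reveals only $e^{o(m)}$ independent linear functionals of the $d^m$ coordinates at level $m$.
Theorem~\ref{thm:wide} says that these functionals, taken over all levels, determine the others.
\end{remark}

\subsection{One-layer networks}
We turn to the model~\eqref{eq:onelayer}.

\begin{assume}\label{assume:activation}
The activation $\sigma:\RR\to\RR$ is real-analytic, globally Lipschitz, and not affine.
\end{assume}

This covers the hyperbolic tangent, logistic, sine and softplus functions.
Fix an initial value $y\in\RR^N$. For weights $\theta=(A_i,b_i)_{i\le d}$, write $R_\theta(X)=\Phi^V_X(y,1)$.

\begin{theorem}\label{thm:classical}
Let $N\ge19$ and $d\ge1$, and adopt Assumption~\ref{assume:activation}.
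If $S(X)\ne S(X')$, then $R_\theta(X)\ne R_\theta(X')$ for Lebesgue-almost every $\theta$.
\end{theorem}

The exceptional set of weights depends on the pair of paths. Independent repetition removes this dependence.

\begin{corollary}\label{cor:ensemble}
In the setting of Theorem~\ref{thm:classical}, let $\theta_1,\theta_2,\dots$ be i.i.d.\ with a Lebesgue density. Almost surely, both of the following hold.
\begin{enumerate}
  \item For all paths $X,X'$, if $R_{\theta_k}(X)=R_{\theta_k}(X')$ for every $k$, then $S(X)=S(X')$.
  \item Let $\mathcal K$ be any set of paths of bounded length which is compact in the uniform norm. Every continuous function on $\mathcal K$ that depends only on the signature is a uniform limit of polynomials in the coordinates of $R_{\theta_1},R_{\theta_2},\dots$. This applies in particular to each $S^w$.
\end{enumerate}
\end{corollary}

\section{Linear readouts}\label{sec:linear}
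Say that level $m$ is \emph{linearly readable} if each $S^w(X)$ with $|w|=m$ is a linear combination of coordinates of the coefficient of $\lambda^m$ in~\eqref{eq:expansion} at finitely many initial values. The initial values and the combination may not depend on $X$.

This holds if and only if the functions $\{V_w:|w|=m\}$ are linearly independent.
Sufficiency is clear from~\eqref{eq:expansion}.
Necessity holds because the tensors $S_m(X)$ span $(\RR^d)^{\otimes m}$: for the polygon with increments $t_1e_{w_1},\dots,t_me_{w_m}$, the coefficient of $t_1\cdots t_m$ in $S_m$ is $e_{w_1}\otimes\dots\otimes e_{w_m}$.

\begin{theorem}\label{thm:linear}
Consider the fields~\eqref{eq:onelayer} with $d\ge2$ and $\sigma$ real-analytic.
\begin{enumerate}
  \item If $\sigma$ is not a polynomial, then for almost every $\theta$, every level $m\le N$ is linearly readable.
  \item If $\sigma'=Q(\sigma)$ for a polynomial $Q$ of degree at most two, then for every $\theta$, no level $m\ge12N$ is linearly readable.
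\end{enumerate}
\end{theorem}

Both parts apply to the hyperbolic tangent, the logistic function and the exponential.

\begin{remark}[What is not proved]
Theorem~\ref{thm:wide} uses one draw of a rich field, whereas Corollary~\ref{cor:ensemble} uses many draws of a small one.
We do not know whether one draw of~\eqref{eq:onelayer}, observed at all initial values and gains, separates all paths simultaneously. Nor do we know whether Theorem~\ref{thm:wide} holds for $N=1$.
The results of Section~\ref{sec:random} are identification theorems for bounded variation paths. They give no stability estimate and do not cover rough paths.
We have not optimized the constants $19$ and $12$.
\end{remark}

\appendix

\section{Detection of paths}\label{app:detect}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
Let $X$ be $\Lambda$-Lipschitz.
Call a time $u$ \emph{good for $P$} if $PX_v=PX_u$ implies $X_v=X_u$ for all $v\in[0,1]$.

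\textit{Almost every time is good.}
Fix $u$ and $r,M>0$, and divide $[0,1]$ into $n$ equal intervals.
In each interval that contains a time $v$ with $|X_v-X_u|\ge r$, choose one such time $v_j$.
Suppose that $\|P\|\le M$ and that $P(X_v-X_u)=0$ for some $v$ with $|X_v-X_u|\ge r$.
Then $|P(X_{v_j}-X_u)|\le M\Lambda/n$ for some $j$.
Since $P$ has two rows, each of these conditions defines a set of measure $O(n^{-2})$ in $\{\|P\|\le M\}$, with a constant depending only on $d,r,M,\Lambda$.
Their union has measure $O(1/n)$.
Letting $n\to\infty$, then $r\to0$ and $M\to\infty$, we find that $u$ is good for almost every $P$.
The set of pairs $(u,P)$ with $u$ not good for $P$ is $\sigma$-compact. By Fubini's theorem, for almost every $P$, almost every time is good.

Fix such a $P$ and suppose that $S(PX)=\one$. We show that $S(X)=\one$.
By Theorem~\ref{thm:HL}, $PX=\psi\circ\phi$ for a loop $\phi$ in an $\RR$-tree.
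It suffices to prove that
\begin{equation}\label{eq:factor}
  \phi(s)=\phi(t)\quad\Longrightarrow\quad X_s=X_t,
\end{equation}
for then $X$ also factors through $\phi$ and is tree-like.
Let $s<t$ satisfy $\phi(s)=\phi(t)$.

\textit{Line integrals vanish.}
The restriction of $PX$ to $[s,t]$ is tree-like, so its signature is $\one$.
Every polynomial in $PX_u-PX_s$ is a linear combination of iterated integrals of $PX$ over $[s,u]$. Therefore
\[
  \int_s^t g(PX_u)\,P\dot X_u\dd u=0
\]
for every polynomial $g$.
The left side is the integral of $g$ against a compactly supported vector measure. That measure vanishes by the Weierstrass theorem, so the identity holds for all bounded Borel $g$.
Given a continuous $f:\RR^d\to\RR$, define $g(\zeta)=\max\{f(X_v):PX_v=\zeta\}$ on the image of $PX$.
This function is bounded and upper semicontinuous, and $g(PX_u)=f(X_u)$ at every good time. Hence
\begin{equation}\label{eq:line}
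  \int_s^t f(X_u)\,P\dot X_u\dd u=0\qquad\text{for all continuous }f.
\end{equation}

\textit{The endpoints agree.}
Put $\zeta_0=PX_s=PX_t$.
If $PX_u=\zeta_0$ for some good time $u$, then $X_s=X_u=X_t$.
Otherwise, the set $\{u:PX_u=\zeta_0\}$ is null.
With $\chi_k(\zeta)=\exp(-k|\zeta-\zeta_0|^2)$, the product rule for $\chi_k(PX_u)X_u$ gives
\[
  X_t-X_s=\int_s^t\chi_k(PX_u)\dot X_u\dd u
  +\int_s^t X_u\,\langle\nabla\chi_k(PX_u),P\dot X_u\rangle\dd u.
\]
The second integral is zero by~\eqref{eq:line}, applied coordinatewise.
The first tends to zero as $k\to\infty$ by dominated convergence. This proves~\eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holonomy}]
Take $\gamma$ Lipschitz, and let $L>0$ be its length in the $\ell^1$ norm.

\textit{Choice of the shift.}
Fix $\lambda>0$. For $\xi\in[0,1]^2$ and $n\ge0$, set $\eta=\lambda\gamma+\xi$ and $t_j=j2^{-n}$, and let $z_j=\lfloor\eta_{t_j}\rfloor\in\ZZ^2$, where the integer part is taken coordinatewise. Define
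\[
  L_n(\xi)=\sum_{j=1}^{2^n}\|z_j-z_{j-1}\|_1.
\]
The identity $\int_0^1|\lfloor a+x\rfloor-\lfloor b+x\rfloor|\dd x=|a-b|$ shows that $\int L_n\dd\xi\le\lambda L$.
As $L_n$ is nondecreasing in $n$, we also have $\int\sup_nL_n\dd\xi\le\lambda L$.
The image of $\gamma$ has zero area, so $\eta$ avoids $\ZZ^2$ for almost every $\xi$.
Likewise, for almost every $\xi$, neither coordinate of $\eta$ is an integer at any dyadic time.
Choose $\xi$ with these two properties and with $\sup_nL_n(\xi)\le2\lambda L$.

Choose $\delta\in(0,1/4)$ so that the $\ell^\infty$ distance from $\eta$ to $\ZZ^2$ exceeds $2\delta$.
Then choose $n$ so that both coordinates of $\eta$ oscillate by less than $\delta$ on each $[t_{j-1},t_j]$.
On such an interval, at most one coordinate comes within $\delta$ of $\ZZ$, for otherwise $\eta$ would come within $2\delta$ of $\ZZ^2$.
Pick $i_j\in\{1,2\}$ so that the \emph{other} coordinate stays more than $\delta$ away from $\ZZ$. Then
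\[
  z_j-z_{j-1}=s_je_{i_j}\qquad\text{with }s_j\in\{-1,0,1\}.
\]

\textit{The word is nontrivial.}
Let $\gamma^\lambda$ be the polygon that visits $(z_j-\xi)/\lambda$ at time $t_j$.
Its length is at most $2L$, and $\|\gamma^\lambda_t-\gamma_t\|_\infty\le2/\lambda$ for all $t$.
By Lemma~\ref{lem:continuity}, each signature coordinate of $\gamma^\lambda$ converges to that of $\gamma$ as $\lambda\to\infty$.
We may therefore fix $\lambda$ so that, with $J=2^n$,
\[
  S(\gamma^\lambda)=\exp(s_1e_{i_1}/\lambda)\otimes\dots\otimes\exp(s_Je_{i_J}/\lambda)\ne\one.
\]
It follows that $g_{i_1}^{s_1}\cdots g_{i_J}^{s_J}$ is nontrivial in the free group on $g_1,g_2$, and so is the same word read backwards.
By Sanov's theorem,
\[
  H=\exp(s_JE_{i_J})\cdots\exp(s_1E_{i_1})\ne I.
\]

\textit{Convergence.}
Let $(\varphi_k)$ concentrate on $\ZZ$, and let $F_k$ be a primitive of $\varphi_k$.
Fix $j$, write $i=i_j$, and let $i'$ be the other index. For $t\in[t_{j-1},t_j]$, put
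\[
  G_k(t)=\exp\bigl([F_k(\eta^i_t)-F_k(\eta^i_{t_{j-1}})]E_i\bigr).
\]
The bracket has absolute value at most one, so $G_k$ and $G_k^{-1}$ are bounded uniformly in $k$.
The propagator of~\eqref{eq:holonomy} from $t_{j-1}$ to $t$ equals $G_k(t)K_k(t)$, where $K_k(t_{j-1})=I$ and
\[
  \dd K_k=G_k^{-1}E_{i'}G_kK_k\,\varphi_k(\eta^{i'})\dd\eta^{i'}.
\]
On this interval $\varphi_k(\eta^{i'})\to0$ uniformly, so $K_k\to I$ by Gr\"onwall's inequality.
Moreover, $F_k(b)-F_k(a)\to\lfloor b\rfloor-\lfloor a\rfloor$ whenever $a,b\notin\ZZ$, so $G_k(t_j)\to\exp(s_jE_i)$.
Multiplying the $J$ propagators gives $Z^{\varphi_k}(\eta)\to H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
If $X_1\ne X_0$, constant fields suffice, so assume that $X$ is a loop.
Choose $P$ by Proposition~\ref{prop:projection}, and let $\eta=\lambda PX+\xi$ be given by Proposition~\ref{prop:holonomy}.
For some $\delta\in(0,1/4)$, the loop $\eta$ lies in the connected open set
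\[
  \Omega=\RR^2\setminus\bigl(\ZZ^2+[-\delta,\delta]^2\bigr).
\]
By Proposition~\ref{prop:holonomy}, there is a smooth $1$-periodic $\varphi$, supported in $\ZZ+(-\delta,\delta)$, with $Z^\varphi(\eta)\ne I$. Let $F$ be a primitive of $\varphi$.

Near each point $x$ of $\Omega$, at least one of $\varphi(x_1)$ and $\varphi(x_2)$ vanishes identically.
There, the solutions of~\eqref{eq:holonomy} have the form $\exp(F(\eta^i_t)E_i)C$, where $i$ is the remaining index and $C$ is constant.
Transport by~\eqref{eq:holonomy} thus depends locally only on the endpoints, and is therefore invariant under homotopies in $\Omega$ with fixed endpoints.
We conclude that $\eta$ is not null-homotopic in $\Omega$.

By the uniformization theorem, the universal cover of $\Omega$ is diffeomorphic to $\RR^2$.
Let $\pi:\RR^2\to\Omega$ be a smooth covering map, and let $W_1,W_2$ be the pullbacks under $\pi$ of the coordinate vector fields.
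A lift $\widetilde\eta$ of $\eta$ has distinct endpoints, and it solves
\[
  \dd\widetilde\eta=\sum_{k=1}^2W_k(\widetilde\eta)\dd\eta^k=\sum_{i=1}^dU_i(\widetilde\eta)\dd X^i,
  \qquad U_i=\lambda(P_{1i}W_1+P_{2i}W_2).
\]
Multiply the $U_i$ by a smooth compactly supported function equal to one near $\widetilde\eta$, and then convolve them with a narrow Gaussian.
The resulting fields are real-analytic and globally Lipschitz.
By Lemma~\ref{lem:ode}(2), if the Gaussian is narrow enough, their solution from $z=\widetilde\eta_0$ does not end at $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Choose $\eta=\lambda PX+\xi$ by Propositions~\ref{prop:projection} and~\ref{prop:holonomy}.
For $\kappa>1$, set
\[
  p(x)=\frac1{\kappa-\cos2\pi x},\qquad q(x)=p(x)\sin2\pi x,\qquad c=\sqrt{\kappa^2-1}.
\]
The Poisson kernels $\varphi=cp$ concentrate on $\ZZ$ as $\kappa\downarrow1$.
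We may thus fix $\kappa$ and $u^0\in\RR^2$ with $Z^\varphi(\eta)u^0\ne u^0$.
Differentiation gives $p'=-2\pi pq$ and $q'=2\pi(\kappa p-1-q^2)$.
Consequently the six coordinates $p_k=p(\eta^k_t)$, $q_k=q(\eta^k_t)$ for $k=1,2$, and $(u_1,u_2)=Z_tu^0$, satisfy
\begin{align*}
  \dd p_k&=-2\pi p_kq_k\dd\eta^k, &
  \dd q_k&=2\pi(\kappa p_k-1-q_k^2)\dd\eta^k,\\
  \dd u_1&=2c\,p_1u_2\dd\eta^1, &
  \dd u_2&=2c\,p_2u_1\dd\eta^2
\end{align*}
on $[0,1]$.
Substituting $\dd\eta^k=\lambda\sum_iP_{ki}\dd X^i$ gives fields of the required form.
The terminal value differs from the initial value in the coordinates $(u_1,u_2)$.
\end{proof}

We record the two standard facts about controlled equations that we use.

\begin{lemma}\label{lem:ode}
Fix a path $X$.
\begin{enumerate}
  \item Let $V_i(y,\theta)$ be jointly real-analytic on $\RR^N\times\RR^r$, and globally Lipschitz in $y$ for each $\theta$. Then the terminal value of~\eqref{eq:cde} is a real-analytic function of $(y,\theta,\lambda)$.
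  \item Let $U^\eps\to U$ uniformly on compact sets, all fields being locally Lipschitz. If the solution for $U$ from $z$ exists on $[0,1]$, then so does the solution for $U^\eps$ when $\eps$ is small, and $\Phi^{U^\eps}_X(z,1)\to\Phi^U_X(z,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X$ Lipschitz, so that~\eqref{eq:cde} is an ordinary differential equation with bounded measurable dependence on time.

For (1), solutions exist globally by the Lipschitz assumption.
Near any given trajectory and parameter, the fields extend holomorphically to a complex neighborhood.
On time intervals of a fixed small length, the Picard iterates are holomorphic in the initial value and the parameters, and they converge uniformly.
The terminal value is a composition of finitely many of the resulting holomorphic maps.

For (2), let $T$ be the closed unit neighborhood of the trajectory for $U$.
As long as the solution for $U^\eps$ remains in $T$, Gr\"onwall's inequality bounds the distance between the two solutions by $C\sup_T|U^\eps-U|$, with $C$ independent of $\eps$.
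For small $\eps$ the solution therefore never leaves $T$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:continuity}
Suppose that $X^k\to X$ uniformly and that the lengths of the $X^k$ are bounded.
Then $S^w(X^k)\to S^w(X)$ for every $w$, and $\Phi^V_{X^k}(y,1)\to\Phi^V_X(y,1)$ for globally Lipschitz fields.
\end{lemma}

\begin{proof}
If $f$ is continuous and of bounded variation, integration by parts shows that $\int_0^tf\dd(X^k-X)\to0$ uniformly in $t$. Hence, for continuous $f^k$,
\[
  \int_0^tf^k\dd X^k-\int_0^tf\dd X=\int_0^t(f^k-f)\dd X^k+o(1)
\]
uniformly in $t$.
Induction on $|w|$ proves the first claim.
Taking $f^k=V(Y^k)$ and $f=V(Y)$, where $Y^k$ and $Y$ are the two solutions, and applying Gr\"onwall's inequality proves the second.
\end{proof}

\section{Random vector fields}\label{app:random}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
We first show that one random draw carries the same information as all smooth fields together.
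Fix $m\ge1$. For $c\in(\RR^d)^{\otimes m}$ and smooth fields $U$ on $\RR^N$, we may write
\[
  \sum_{|w|=m}c_wU_w(y)=\mathcal L(J)\,c,
\]
where $J$ is the vector of Taylor coefficients of $U$ at $y$ up to order $m-1$, and $\mathcal L$ is a universal matrix of polynomials.
Let $I_m=\bigcap_J\ker\mathcal L(J)$.

A strictly decreasing chain of subspaces of $(\RR^d)^{\otimes m}$ has at most $r=d^m$ steps. Hence there are $J_1,\dots,J_r$ with
\begin{equation}\label{eq:kernel}
  \ker\mathcal L(J_1)\cap\dots\cap\ker\mathcal L(J_r)=I_m.
\end{equation}
The left side always contains $I_m$. Equation~\eqref{eq:kernel} therefore says that the matrix obtained by stacking the $\mathcal L(J_j)$ has its largest possible rank, and it holds outside a proper algebraic set of $(J_1,\dots,J_r)$.
By Assumption~\ref{assume:wide}, it holds almost surely for the Taylor coefficients of $V$ at $y_1,\dots,y_r$.
We work on the event that this happens for every $m$. This event does not depend on any path.

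Let $X,X'$ be as in the statement.
Comparing coefficients in~\eqref{eq:expansion} gives $S_m(X)-S_m(X')\in I_m$ for all $m$.
Now let $U_1,\dots,U_d$ be any real-analytic, globally Lipschitz fields on $\RR^N$, and let $z\in\RR^N$.
By Lemma~\ref{lem:ode}(1), the functions $\Phi^U_X(z,\cdot)$ and $\Phi^U_{X'}(z,\cdot)$ are real-analytic on $\RR$.
By~\eqref{eq:expansion} and the definition of $I_m$, they have the same Taylor series at zero, so they agree at $\lambda=1$.
Thus $\Phi^U_{X\ominus X'}(z,1)=z$ for all such $U$ and $z$.

Fields on $\RR^2$ may be regarded as fields on $\RR^N$ that ignore the remaining coordinates.
Proposition~\ref{prop:planar} therefore gives $S(X\ominus X')=\one$, and we conclude by~\eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By Lemma~\ref{lem:ode}(1), the map $\theta\mapsto R_\theta(X)-R_\theta(X')$ is real-analytic. Its zero set is null unless it vanishes identically.
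By~\eqref{eq:difference}, it therefore suffices to find one $\theta$ with $R_\theta(X'')\ne y$, where $X''=X\ominus X'$.
Let $U$ and $z$ be given by Proposition~\ref{prop:quadratic} for $X''$, and write $U_i^k=\ell_{ik}\ell'_{ik}+h_{ik}$ for $k=1,\dots,6$.

Since $\sigma$ is not affine, there is $\beta$ with $\sigma'(\beta)\sigma''(\beta)\ne0$. Put $\rho=\sigma''(\beta)/\sigma'(\beta)$.
For $\eps>0$, define affine maps $a_i:\RR^6\to\RR^N$ by
\[
  a_i^{3k-2}=\beta+\eps(\ell_{ik}+\ell'_{ik})+\eps^2\rho h_{ik},\qquad
  a_i^{3k-1}=\beta+\eps\ell_{ik},\qquad
  a_i^{3k}=\beta+\eps\ell'_{ik},
\]
and $a_i^j=\beta$ for $j\ge19$.
Define a linear map $B:\RR^N\to\RR^6$, which does not depend on $i$, by
\[
  (Bv)_k=\frac{v_{3k-2}-v_{3k-1}-v_{3k}+v_{19}}{\eps^2\sigma''(\beta)}.
\]
Expanding $\sigma$ to second order at $\beta$ shows that
\[
  U^\eps_i:=B\sigma(a_i(\cdot))\longrightarrow U_i\qquad\text{as }\eps\to0,
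\]
uniformly on compact sets.

Let $\zeta(v)=z+B(v-y)$, and choose $\theta$ so that $A_iv+b_i=a_i(\zeta(v))$ for all $v\in\RR^N$.
If $Y$ solves~\eqref{eq:cde} with these weights, driver $X''$ and unit gain, then $\zeta(Y_t)$ starts at $z$ and solves the equation with fields $U^\eps$.
By Lemma~\ref{lem:ode}(2),
\[
  \zeta(R_\theta(X''))\longrightarrow\Phi^U_{X''}(z,1)\ne z=\zeta(y).
\]
Hence $R_\theta(X'')\ne y$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ensemble}]
Almost surely, the sequence $(\theta_k)$ is dense in the support of its law, and this support has positive Lebesgue measure. We work on this event.
If $R_\theta(X)=R_\theta(X')$ at every $\theta_k$, then by continuity the equality holds on the whole support.
Theorem~\ref{thm:classical} gives $S(X)=S(X')$, proving (1).

For (2), Lemma~\ref{lem:continuity} shows that $R=(R_{\theta_k})_k$ is a continuous map from $\mathcal K$ to $(\RR^N)^{\mathbb N}$ with the product topology, and that each $S^w$ is continuous on $\mathcal K$.
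By (1), a continuous function that depends only on the signature is constant on the fibers of $R$.
It therefore equals $G\circ R$ for a continuous function $G$ on the compact set $R(\mathcal K)$.
By the Stone--Weierstrass theorem, $G$ is a uniform limit of polynomials in the coordinates.
\end{proof}

\section{Linear readouts of one-layer networks}\label{app:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\textit{Levels up to $N$.}
Fix $1\le m\le N$.
No derivative of $\sigma$ vanishes identically, so there is $\beta$ with $\sigma^{(k)}(\beta)\ne0$ for $k=1,\dots,d$.
Set $f_i(s)=\sigma(is+\beta)$ for $i=1,\dots,d$.
Since $f_i^{(k)}(0)=i^k\sigma^{(k)}(\beta)$, the Vandermonde determinant shows that $f_1',\dots,f_d'$ are linearly independent. So are $f_1,\dots,f_d$.

On $\RR^m$, with the convention $z_0=z_m$, consider the fields
\[
  W_i=\sum_{j=1}^m\eps^jf_i(z_{j-1})\,\partial_j.
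\]
In the coordinates $y_j=\eps^{-j}z_j$, these are the first $m$ components of fields of the form~\eqref{eq:onelayer}, and those components depend only on $y_1,\dots,y_m$.
For $|w|=m$, expand
\[
  W_{w_1}\cdots W_{w_m}z_m
  =\sum_{j_1,\dots,j_m}\eps^{j_1+\dots+j_m}
  \bigl(f_{w_1}(z_{j_1-1})\partial_{j_1}\bigr)\cdots\bigl(f_{w_m}(z_{j_m-1})\partial_{j_m}\bigr)z_m.
\]
A term can be nonzero only if $j_m=m$ and, for each $k<m$, there is $l>k$ with $j_k\equiv j_l-1\pmod m$.
By downward induction, this forces $j_k\ge k$ for all $k$.
The lowest power of $\eps$ thus arises only from $j_k=k$, and
\[
  \eps^{-m(m+1)/2}\,W_{w_1}\cdots W_{w_m}z_m\longrightarrow f_{w_1}(z_m)\prod_{k=2}^mf'_{w_k}(z_{k-1})
  \qquad\text{as }\eps\to0.
\]
The $d^m$ limits are tensor products of linearly independent families in distinct variables, so they are linearly independent.
Choose $d^m$ points at which their evaluation matrix is invertible. The corresponding matrix remains invertible for some $\eps>0$.

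We have found weights $\theta$ and $d^m$ points of $\RR^N$ at which the $m$th coordinates of the $V_w$ have an invertible evaluation matrix.
With the points held fixed, its determinant is a real-analytic function of $\theta$, and hence is nonzero almost everywhere. This proves (1).

\textit{Levels from $12N$ on.}
Consider only words in the letters $1$ and $2$, and let $u_{ij}$ be the $j$th coordinate of $V_i$. For $i,k\in\{1,2\}$,
\[
  V_ku_{ij}=Q(u_{ij})\sum_{l=1}^N(A_i)_{jl}\,u_{kl}.
\]
Thus $V_1$ and $V_2$ map polynomials in the $2N$ functions $u_{ij}$ to polynomials in the same functions, and raise the degree by at most two.
For each of the $2^m$ words of length $m$ in these letters, the coordinates of $V_w$ are therefore polynomials of degree at most $2m$ in the $u_{ij}$.
With $x=m/N$, these $V_w$ lie in a space of dimension at most
\[
  N\binom{2N+2m}{2N}\le\bigl(2e^2(1+x)^2\bigr)^N.
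\]
For $x\ge12$ we have $2e^2(1+x)^2<2^x$, so this dimension is less than $2^m$.
The $V_w$ are therefore linearly dependent, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amitsur and Levitzki(1950)]{AmitsurLevitzki1950}
S.~A. Amitsur and J.~Levitzki.
Minimal identities for algebras.
\emph{Proc. Amer. Math. Soc.}, 1:449--463, 1950.

\bibitem[Boedihardjo et~al.(2016)]{BGLY2016}
H.~Boedihardjo, X.~Geng, T.~Lyons, and D.~Yang.
The signature of a rough path: uniqueness.
\emph{Adv. Math.}, 293:720--737, 2016.

\bibitem[Chen(1954)]{Chen1954}
K.-T. Chen.
Iterated integrals and exponential homomorphisms.
\emph{Proc. London Math. Soc. (3)}, 4:502--512, 1954.

\bibitem[Chen(1958)]{Chen1958}
K.-T. Chen.
Integration of paths---a faithful representation of paths by noncommutative formal power series.
\emph{Trans. Amer. Math. Soc.}, 89:395--407, 1958.

\bibitem[Chevyrev and Lyons(2016)]{ChevyrevLyons2016}
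I.~Chevyrev and T.~Lyons.
Characteristic functions of measures on geometric rough paths.
\emph{Ann. Probab.}, 44:4049--4082, 2016.

\bibitem[Cram\'er and Wold(1936)]{CramerWold1936}
H.~Cram\'er and H.~Wold.
Some theorems on distribution functions.
\emph{J. London Math. Soc.}, 11:290--294, 1936.

\bibitem[Cuchiero et~al.(2022)]{Cuchiero2022}
C.~Cuchiero, L.~Gonon, L.~Grigoryeva, J.-P. Ortega, and J.~Teichmann.
Discrete-time signatures and randomness in reservoir computing.
\emph{IEEE Trans. Neural Netw. Learn. Syst.}, 33:6321--6330, 2022.

\bibitem[Federer and Fleming(1960)]{FedererFleming1960}
H.~Federer and W.~H. Fleming.
Normal and integral currents.
\emph{Ann. of Math. (2)}, 72:458--520, 1960.

\bibitem[Fliess(1981)]{Fliess1981}
M.~Fliess.
Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives.
\emph{Bull. Soc. Math. France}, 109:3--40, 1981.

\bibitem[Gl\"uckstad et~al.(2025)]{GMT2025}
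M.~Gl\"uckstad, N.~Mu\c{c}a Cirone, and J.~Teichmann.
Signature reconstruction from randomized signatures.
arXiv:2502.03163, 2025.

\bibitem[Hambly and Lyons(2010)]{HamblyLyons2010}
B.~Hambly and T.~Lyons.
Uniqueness for the signature of a path of bounded variation and the reduced path group.
\emph{Ann. of Math. (2)}, 171:109--167, 2010.

\bibitem[Le~Jan and Qian(2013)]{LeJanQian2013}
Y.~Le~Jan and Z.~Qian.
Stratonovich's signatures of Brownian motion determine Brownian sample paths.
\emph{Probab. Theory Related Fields}, 157:209--223, 2013.

\bibitem[Leshno et~al.(1993)]{Leshno1993}
M.~Leshno, V.~Ya. Lin, A.~Pinkus, and S.~Schocken.
Multilayer feedforward networks with a nonpolynomial activation function can approximate any function.
\emph{Neural Networks}, 6:861--867, 1993.

\bibitem[Lyons and Xu(2017)]{LyonsXu2017}
T.~Lyons and W.~Xu.
Hyperbolic development and inversion of signature.
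\emph{J. Funct. Anal.}, 272:2933--2955, 2017.

\bibitem[Mu\c{c}a Cirone et~al.(2023)]{MucaCirone2023}
N.~Mu\c{c}a Cirone, M.~Lemercier, and C.~Salvi.
Neural signature kernels as infinite-width-depth-limits of controlled ResNets.
In \emph{International Conference on Machine Learning}, 2023.

\bibitem[Rahimi and Recht(2007)]{RahimiRecht2007}
A.~Rahimi and B.~Recht.
Random features for large-scale kernel machines.
In \emph{Advances in Neural Information Processing Systems}, 2007.

\bibitem[Razmyslov(1994)]{Razmyslov1994}
Yu.~P. Razmyslov.
\emph{Identities of Algebras and Their Representations}.
American Mathematical Society, 1994.

\bibitem[Sanov(1947)]{Sanov1947}
I.~N. Sanov.
A property of a representation of a free group.
\emph{Dokl. Akad. Nauk SSSR}, 57:657--659, 1947.

\bibitem[Tlas(2016)]{Tlas2016}
T.~Tlas.
On the holonomic equivalence of two curves.
\emph{Internat. J. Math.}, 27:1650055, 2016.

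\end{thebibliography}

\end{document}
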